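\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title{Sundman's Theorem in Spaces of Constant Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the momenta for which Sundman's theorem holds in the three-body problem on a sphere or in a hyperbolic space. If the total momentum is not that of a single particle, then, for all masses and energies, every singularity is a binary collision, and the regularized motion is represented for all time by convergent power series. Every other momentum admits a triple collision. On spheres, the positive result extends to $n$ bodies with momentum of rank at least $2n-2$.
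\end{abstract}

\maketitle

\section{Introduction}
In \cite{Sundman}, Sundman proved that a solution of the Newtonian three-body problem with non-zero angular momentum meets no singularities other than binary collisions. It can be continued through these for all time, and the positions and the time are then sums of power series in an auxiliary variable which converge along the whole motion. An account is given in \cite{Siegel-Moser}. Newton's law has classical analogues on the sphere and in hyperbolic space, with force functions $\cot\theta$ and $\coth\theta$ of the distance $\theta$. The question whether Sundman's theorem remains valid there goes back, as far as we know, to Kozlov \cite{Kozlov}.

The classical proof does not carry over. There is no center of mass integral, and already the two-body problem is non-integrable \cite{Shchepetilov}. On the sphere there are two further obstacles. Antipodal positions are singular, and a collision may take place at the antipode of the third body, as found by Diacu, P\'erez-Chavela and Santoprete \cite{DPS}. Moreover, a body ejected from a close triple encounter goes around the sphere and comes back. One must therefore exclude infinitely many encounters, with increasing speeds, in a finite time.

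The closest earlier work is that of Diacu \cite{Diacu}, who extended results of Painlev\'e \cite{Painleve} on singularities, and of Weierstrass and Sundman on total collisions, to constant curvature. Binary collisions have been regularized in the curved Kepler problem \cite{GS} and studied in the two-body problem on $S^{2}$ \cite{AB}. We know of no earlier condition on the first integrals which guarantees that every regularized three-body motion on $S^{3}$ exists for all time.

In this note we answer the question in all dimensions and for all positive masses (Theorem \ref{thm: main}). Sundman's conclusions hold on a level set of the total momentum if and only if this momentum cannot be carried by a single particle. On $S^{3}$ this means that one explicit first integral, the Pfaffian of the momentum, is non-zero. The main step is an estimate on the sphere which holds for any number $n$ of bodies (Theorem \ref{thm: sphere}): if the momentum has rank at least $2n-2$, then the distance to all singularities other than simple binary collisions decays at most like $1/|t|$.

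To describe a close pair we use central projection, as in the projective dynamics of Appell \cite{Appell} and Albouy \cite{Albouy}. It turns the mutual potential of the pair into an exact Kepler potential, and it provides a substitute for the center of mass.

Section \ref{Sec: pair} contains this description and the regularization of binary collisions. Sections \ref{Sec: sphere} and \ref{Sec: hyp} treat existence for all time on the sphere and in hyperbolic space. In Section \ref{Sec: series} we construct the series and show that the condition on the momentum is necessary. Section \ref{Sec: remarks} contains a few remarks.

\section{Central Projection of a Close Pair of Bodies}\label{Sec: pair}

Let $d\ge 2$ and $\kappa=\pm1$. We equip $\R^{d+1}$ with the form $\la a,a'\ra=\kappa a_{0}a'_{0}+a_{1}a'_{1}+\dots+a_{d}a'_{d}$, and $\Lambda^{2}\R^{d+1}$ with the induced form. The space $X$ is the quadric $\la q,q\ra=\kappa$, with $q_{0}>0$ when $\kappa=-1$. Thus $X=S^{d}$ or $X=H^{d}$.

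Consider $n\ge3$ bodies with masses $m_{i}>0$, positions $q_{i}\in X$, velocities $v_{i}$ and mutual distances $\theta_{ij}$. We put $(c_{ij},r_{ij})=(\cos\theta_{ij},\sin\theta_{ij})$ on $S^{d}$, and $(c_{ij},r_{ij})=(\cosh\theta_{ij},\sinh\theta_{ij})$ on $H^{d}$. Then $c_{ij}=\kappa\la q_{i},q_{j}\ra$ and $c_{ij}^{2}+\kappa r_{ij}^{2}=1$. The equations of motion are
\begin{equation}\label{eq: motion}
\ddot q_{i}=\sum_{j\ne i}m_{j}\frac{q_{j}-c_{ij}q_{i}}{r_{ij}^{3}}-\kappa|v_{i}|^{2}q_{i}.
\end{equation}
The bivectors $\omega_{i}=q_{i}\wedge v_{i}$ satisfy $\kappa\la\omega_{i},\omega_{i}\ra=|v_{i}|^{2}$ and
\begin{equation}\label{eq: torque}
\dot\omega_{i}=\sum_{j\ne i}m_{j}\frac{q_{i}\wedge q_{j}}{r_{ij}^{3}}.
\end{equation}
The energy $h=K-U$ and the momentum $M$ are conserved, where
$$K=\frac12\sum_{i}m_{i}|v_{i}|^{2},\qquad U=\sum_{i<j}m_{i}m_{j}\frac{c_{ij}}{r_{ij}},\qquad M=\sum_{i}m_{i}\omega_{i}.$$

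\begin{defi} A bivector $M$ is a \emph{one-particle momentum} if $M=q\wedge p$ for some $q\in X$ and $p\in T_{q}X$. Equivalently, $M\wedge q=0$ for some $q\in X$.
\end{defi}

We list the numbers $r_{ij}$, $i<j$, in non-decreasing order, and denote the first by $r$ and the second by $\rho$. The letter $C$ and the symbol $O$ refer to positive constants which may change from line to line. Unless otherwise stated they depend only on $d$, the masses, $h$ and $M$. The energy integral gives
\begin{equation}\label{eq: speed}
|v_{i}|^{2}\le C(1+r^{-1}).
\end{equation}
In $H^{d}$, when we estimate vectors and multivectors attached to bodies at bounded mutual distances, we move one of these bodies to $(1,0,\dots,0)$ by an isometry and use the Euclidean norm of $\R^{d+1}$. The choice of the body only affects the constants.

We now single out the bodies $1$ and $2$, and assume $\theta_{12}\le1$. We write
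$$c=c_{12},\qquad m=m_{1}+m_{2},\qquad \mu_{i}=m_{i}/m,\qquad \mu=m_{1}m_{2}/m,\qquad \Omega=\mu_{1}\omega_{1}+\mu_{2}\omega_{2}.$$
We project $q_{2}$ from the origin to the affine tangent space of $X$ at $q_{1}$:
$$y=q_{2}/c=q_{1}+x,\qquad x\in T_{q_{1}}X,\qquad \ell=|x|=r_{12}/c,\qquad c^{-2}=1+\kappa\ell^{2}.$$
The force function of the pair becomes exactly $m_{1}m_{2}/\ell$. For a fixed center, the spherical energy in such a chart is computed in \cite[Section 2]{Zhao}. Here the chart moves with $q_{1}$.

We denote covariant time derivatives by $\nabla$. The derivative of $x$ in $\R^{d+1}$ is $\nabla x-\kappa\la x,v_{1}\ra q_{1}$, so that
$$\dot y=w-\kappa\la x,v_{1}\ra y,\qquad w:=\nabla x+v_{1}+\kappa\la x,v_{1}\ra x.$$
It follows that
$$\omega_{2}=c^{2}\,y\wedge w,\qquad |v_{2}|^{2}=c^{2}|w|^{2}-\kappa c^{4}\la x,w\ra^{2}.$$

Choose local analytic coordinates $Q$ for $q_{1}$ and an analytic orthonormal frame, which identifies $T_{q_{1}}X$ with $\R^{d}$. In this frame $\nabla x=\dot x+\mathcal{A}x$, where $\mathcal{A}$ is antisymmetric and linear in $\dot Q$. Let $(P,p)$ be the momenta conjugate to $(Q,x)$. Differentiation of $K$ with respect to $\dot x$ gives $p=m_{2}(c^{2}w-\kappa c^{4}\la x,w\ra x)$, that is,
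$$m_{2}c^{2}w=p+\kappa\la x,p\ra x.$$
Differentiation with respect to $\dot Q$ gives
$$\Pi:=m_{1}v_{1}+p+\kappa\la x,p\ra x=A(Q)P+B(Q)(x\wedge p),$$
where $A(Q)$ and $B(Q)$ are linear maps, analytic in $Q$, and $A(Q)$ is invertible. Therefore
\begin{equation}\label{eq: Omega}
m\Omega=q_{1}\wedge\Pi+x\wedge p,
\end{equation}
and the Hamiltonian is
\begin{equation}\label{eq: H}
H=\frac{|\Pi-p-\kappa\la x,p\ra x|^{2}}{2m_{1}}+\frac{(1+\kappa\ell^{2})(|p|^{2}+\kappa\la x,p\ra^{2})}{2m_{2}}-\frac{m_{1}m_{2}}{\ell}+H'.
\end{equation}
The term $H'$ consists of the kinetic energies of the other bodies and the potentials of the other pairs. It is analytic, also at $x=0$, as long as no other $r_{ij}$ vanishes.

To \eqref{eq: H} we apply the transformation of Levi-Civita \cite{Levi-Civita},
$$p=\xi/|\xi|^{2},\qquad x=|\xi|^{2}\eta-2\la\xi,\eta\ra\xi,$$
which is canonical since $\la x,dp\ra=\la\eta,d\xi\ra$. It gives
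\begin{equation}\label{eq: LC}
\ell=|\xi|^{2}|\eta|,\quad \ell p=|\eta|\xi,\quad \ell|p|^{2}=|\eta|,\quad \la x,p\ra=-\la\xi,\eta\ra,\quad x\wedge p=\eta\wedge\xi.
\end{equation}
Hence $\Gamma=\ell(H-h)$ extends analytically to $\xi=0$, $\eta\neq0$. Its flow on $\Gamma=0$ is the motion with energy $h$, in the time $\tau$ given by $dt=\ell\,d\tau$. At $\xi=0$ we have
\begin{equation}\label{eq: at collision}
\Gamma=\frac{|\eta|}{2\mu}-m_{1}m_{2},\qquad \frac{d\xi}{d\tau}=-\frac{\eta}{2\mu|\eta|}\ne0.
\end{equation}
So the zeros of $\xi$ along an orbit are simple. Near a collision instant $t_{0}$, the function $t-t_{0}$ has a triple zero in $\tau$, and the positions are analytic in $(t-t_{0})^{1/3}$. In particular the continuation does not depend on the choices made, and $M$ keeps its value. Formulas \eqref{eq: Omega}--\eqref{eq: at collision} thus prove the following.

\begin{prop}\label{prop: reg} In the variables $(Q,P,\eta,\xi)$, completed by those of the other bodies, the motion with energy $h$ extends analytically in $\tau$ through a collision of the bodies $1,2$ at which no other $r_{ij}$ vanishes. The positions and the functions $\ell$, $\Omega$, $\ell\omega_{i}$ and $\ell|v_{i}|^{2}$ are analytic in these variables.
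\end{prop}

\begin{defi} A \emph{regularized solution} is a continuous curve in $X^{n}$ which solves \eqref{eq: motion} outside a locally finite set of instants. At each of these instants one pair collides, all other $r_{ij}$ are non-zero, and the curve is locally given by Proposition \ref{prop: reg}. It is \emph{complete} if it is defined for all $t\in\R$.
\end{defi}

Every solution of \eqref{eq: motion} extends to a unique maximal regularized solution. By reversibility, it will be enough to study it in forward time.

A second central projection defines a center for the pair. Assume that $r=r_{12}$, so that $|v_{i}|\le Cr^{-1/2}$, and put
$$Z=\mu_{1}q_{1}+\mu_{2}q_{2},\qquad \lambda=\sqrt{\kappa\la Z,Z\ra},\qquad b=Z/\lambda\in X,\qquad u=\lambda^{2}\dot b.$$
From $\lambda^{2}=1+2\mu_{1}\mu_{2}(c-1)$ we get $\lambda=1+O(r^{2})$ and $\dot\lambda=O(r^{1/2})$. We also have
$$b\wedge u=Z\wedge\dot Z=\Omega-\mu_{1}\mu_{2}(q_{2}-q_{1})\wedge(v_{2}-v_{1})=\Omega+O(r^{1/2}).$$
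Thus $u$ and $\dot Z=u/\lambda+\dot\lambda b$ are continuous at collisions. Since $1-c=\kappa r^{2}/(1+c)$, equation \eqref{eq: motion} gives
$$\ddot Z=\frac{\kappa\mu\,(q_{1}+q_{2})}{(1+c)\,r}-\kappa\mu_{1}|v_{1}|^{2}q_{1}-\kappa\mu_{2}|v_{2}|^{2}q_{2}+O(\rho^{-2}).$$
The coefficients of $q_{1}$ and $q_{2}$ are $O(r^{-1})$, while $Z\wedge q_{1}$ and $Z\wedge q_{2}$ are $O(r)$. These nearly radial terms therefore make a bounded contribution to $Z\wedge\ddot Z=b\wedge\nabla u$. We record the resulting estimates.

\begin{prop}\label{prop: center} Along a regularized solution, and as long as $r=r_{12}$ and $\theta_{12}\le1$, the vectors $u$ and $\dot Z$ are continuous, and outside collision instants
$$|\Omega-b\wedge u|\le Cr^{1/2},\qquad |\dot b-u|\le Cr^{3/2},\qquad |\nabla u|\le C(1+\rho^{-2}).$$
\end{prop}

This yields a criterion for continuation.

\begin{prop}\label{prop: cont} If a maximal regularized solution ends at a finite time $T$, then $\lim_{t\to T}r=0$ and $\liminf_{t\to T}\rho=0$.
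\end{prop}

\begin{proof} If $r(t)\ge\varepsilon$, then by \eqref{eq: speed} and the completeness of $X$ the solution exists, with $r\geq\varepsilon/2$, for a further time bounded below in terms of $\varepsilon$. Hence $r\to0$.

Suppose that $\rho$ is bounded below near $T$. Then $r$ is eventually attained by one fixed pair, say $r=r_{12}$. On the sphere, $\theta_{12}\to\pi$ would give $K=U+h\to-\infty$. So $\theta_{12}\to0$. The other bodies have bounded covariant accelerations, and their positions and velocities converge. By Proposition \ref{prop: center}, $u$ and $\dot b$ are bounded. Hence $q_{1}$ and $q_{2}$ converge, and $\Omega$ is bounded. By \eqref{eq: Omega}, so are $\Pi$ and $P$, in a chart around the limit point. Now \eqref{eq: H} gives $|\eta|=\ell|p|^{2}\to2\mu m_{1}m_{2}$, and thus $\xi\to0$.

The state therefore stays in a compact subset of the domain of $\Gamma$. From the state at any instant $t$ close to $T$, the flow of $\Gamma$ exists on an interval $0\le\tau\le\tau_{0}$ independent of $t$. If $\tau_{0}$ is small and $t$ is close enough to $T$, then \eqref{eq: at collision} gives $|\xi|\ge\tau_{0}/(8\mu)$ on $[\tau_{0}/2,\tau_{0}]$. So the elapsed time $\int|\xi|^{2}|\eta|\,d\tau$ has a positive lower bound independent of $t$. The solution then extends beyond $T$, a contradiction.
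\end{proof}

\section{Complete Motions on the Sphere}\label{Sec: sphere}

In this section $X=S^{d}$. The rank of $M$ is its rank as an antisymmetric matrix. As in the Euclidean case \cite{Albouy-Chenciner}, it is at most twice the dimension spanned by the positions. We need a quantitative form of this fact.

Assume that $M$ has rank at least $2n-2$. For a subspace $F\subset\R^{d+1}$ of dimension $n-2$, let $M_{F}$ be the orthogonal projection of $M$ to $\Lambda^{2}(F^{\perp})$. If $M_{F}=0$, then $M=\sum_{k=1}^{n-2}e_{k}\wedge a_{k}$ for a basis $(e_{k})$ of $F$, and $M$ has rank at most $2n-4$. By compactness of the Grassmannian, there is thus $\nu>0$ such that $|M_{F}|\ge\nu$ for all $F$.

At a given instant we label the bodies so that $r=r_{12}$ and $\rho=r_{jk}$, with $k\ge3$ and $j\ne2$. We take $F$ containing all the positions except possibly $q_{2}$ and $q_{k}$. The distance from $q_{2}$ to the line $\R q_{1}$ is $r$, and the distance from $q_{k}$ to $\R q_{j}$ is $\rho$. With \eqref{eq: speed} we obtain
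$$\nu\le|M_{F}|\le m_{2}\,r|v_{2}|+m_{k}\,\rho|v_{k}|\le Cr^{1/2}+m_{k}\,\rho|v_{k}|.$$
For small $r$ this gives $\rho^{-1}\le C|v_{k}|\le Cr^{-1/2}$. The pair $1,2$ then dominates $U$. As $U\ge-h$, it is close to collision and not close to an antipodal position. We have shown:

\begin{prop}\label{prop: barrier} Let $M$ have rank at least $2n-2$. There is $r_{0}>0$, depending only on $d$, the masses, $h$ and $M$, such that $r=r_{12}\le r_{0}$ implies
$$\theta_{12}\le\min(1,2r),\qquad r\le\rho/10,\qquad \rho^{-1}\le C\max_{k\ge3}|v_{k}|.$$
\end{prop}

So a close encounter with a tight pair is necessarily fast. We show that the pair then exchanges little energy with the other bodies.

\begin{theo}\label{thm: sphere} Consider $n\ge3$ bodies on $S^{d}$, with arbitrary positive masses and arbitrary energy. If the momentum has rank at least $2n-2$, then every maximal regularized solution is complete, and
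$$\rho(t)\ge\frac{1}{C_{0}+C|t|}\qquad\text{for all }t\in\R.$$
Here $C_{0}$ depends on the solution, and $C$ only on $d$, the masses, $h$ and $M$.
\end{theo}

\begin{proof} Consider a time interval on which $r\le r_{0}$. Since $r\le\rho/10$, the closest pair does not change on it, and we call it $1,2$. We define $V\ge0$ by
$$V^{2}=m|\Omega|^{2}+\sum_{k\ge3}m_{k}|\omega_{k}|^{2}.$$
By convexity, $V^{2}\le2K$. Together with \eqref{eq: speed} and Proposition \ref{prop: barrier}, this gives
\begin{equation}\label{eq: scales}
r\le CV^{-2},\qquad 1\le\rho^{-1}\le CV.
\end{equation}
By continuity these inequalities also hold at collision instants. We introduce the outer energy
$$E=\frac{V^{2}}{2}-\sum_{k\ge3}m\,m_{k}\cot\theta(b,q_{k})-\sum_{3\le j<k}m_{j}m_{k}\cot\theta_{jk},$$
where $\theta(\cdot,\cdot)$ is the spherical distance. The ball $\mathcal{B}\subset\R^{d+1}$ with center $q_{1}$ and radius $2r$ contains $q_{2}$, $Z$ and $b$. For $a\in\mathcal{B}$ and $k\ge3$ we have $|a\wedge q_{k}|\ge\rho/2$. Hence $E$ is continuous through collisions, and
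\begin{equation}\label{eq: EV}
|E-V^{2}/2|\le C\rho^{-1}\le CV.
\end{equation}

Put $\Phi(a,a')=a\wedge a'/|a\wedge a'|^{3}$. For two points $a,a'$ moving on the sphere,
$$\frac{d}{dt}\cot\theta(a,a')=\frac{\la\dot a,a'\ra+\la a,\dot a'\ra}{|a\wedge a'|^{3}}=\la\Phi(a,a'),\,a\wedge\dot a-a'\wedge\dot a'\ra.$$
For $k\ge3$ let $\Phi_{k}=\mu_{1}\Phi(q_{1},q_{k})+\mu_{2}\Phi(q_{2},q_{k})$ and $\Phi_{k}^{0}=\Phi(b,q_{k})$. By \eqref{eq: torque},
$$\dot\Omega=\sum_{k\ge3}m_{k}\Phi_{k},\qquad \dot\omega_{k}=-m\Phi_{k}+\sum_{j\ge3,\ j\ne k}m_{j}\Phi(q_{k},q_{j}).$$
In $\dot E$ the interactions among the bodies $3,\dots,n$ cancel, and there remains
\begin{equation}\label{eq: Edot}
\dot E=\sum_{k\ge3}m\,m_{k}\Bigl(\la\Phi_{k}-\Phi_{k}^{0},\,\Omega-\omega_{k}\ra+\la\Phi_{k}^{0},\,\Omega-b\wedge\dot b\ra\Bigr).
\end{equation}

On $\mathcal{B}$, the map $\Phi(\cdot,q_{k})$ and its first and second derivatives are respectively $O(\rho^{-2})$, $O(\rho^{-3})$ and $O(\rho^{-4})$. We expand it at $b$. The linear term of $\Phi_{k}-\Phi_{k}^{0}$ is the derivative applied to $Z-b=O(r^{2})$, so that $\Phi_{k}-\Phi_{k}^{0}=O(r^{2}\rho^{-4})$. Moreover $\Omega-\omega_{k}=O(V)$, and $\Omega-b\wedge\dot b=O(r^{1/2})$ by Proposition \ref{prop: center}. From \eqref{eq: Edot} and \eqref{eq: scales} we deduce
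$$|\dot E|\le C\bigl(r^{2}\rho^{-4}V+r^{1/2}\rho^{-2}\bigr)\le CV.$$

By \eqref{eq: scales} and \eqref{eq: EV} there is a constant $C_{1}$ with $V^{2}/4\le E+C_{1}\le CV^{2}$. The continuous function $\sqrt{E+C_{1}}$ therefore has derivative $O(1)$ outside the collision instants. Consequently, for $t_{0}\le t$ in our interval,
$$\rho(t)^{-1}\le CV(t)\le C\bigl(V(t_{0})+t-t_{0}\bigr).$$

Now let $t\ge0$ be any instant at which the solution is defined. If $r(t)>r_{0}$, then $\rho(t)>r_{0}$. Otherwise let $t_{0}\ge0$ be minimal such that $r\le r_{0}$ on $[t_{0},t]$. Either $t_{0}=0$, or $r(t_{0})=r_{0}$ and then $V(t_{0})\le C$. In all cases $\rho(t)^{-1}\le C_{0}+Ct$. Completeness follows from Proposition \ref{prop: cont}.
\end{proof}

\section{Complete Motions in Hyperbolic Space}\label{Sec: hyp}

In $H^{d}$ an ejected body cannot come back quickly, and we can follow the plan of Painlev\'e and Sundman. In place of the center of mass integral we use Proposition \ref{prop: center} and the convexity of the distance function on $H^{d}\times H^{d}$ \cite[Proposition II.2.2]{BH}.

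\begin{theo}\label{thm: hyp} If a maximal regularized solution of the three-body problem in $H^{d}$ ends at a finite time $T$, then the three bodies converge to one point $q_{*}\in H^{d}$, and $M\wedge q_{*}=0$.
\end{theo}

\begin{proof} The constants in this proof may depend on the solution. Let $R=\max\theta_{ij}$. The triangle inequality gives $\rho\ge R/2$. By Proposition \ref{prop: cont}, $r\to0$ and $\liminf R=0$.

We first show that $R\to0$. Otherwise there are $a>0$ and intervals $[t_{0},t_{1}]\subset[0,T)$, with $t_{0}$ arbitrarily close to $T$, on which
$$R\ge a,\qquad R(t_{0})=R(t_{1})=a,\qquad \max R\ge2a.$$
For $t_{0}$ close to $T$, the closest pair does not change on such an interval, and we call it $1,2$. Let $D$ be the distance from $b$ to $q_{3}$, so that $D=R+O(r)\ge a/2$. By Proposition \ref{prop: center} and \eqref{eq: motion}, the vectors $\nabla u$, $\nabla v_{3}$ and $e=\dot b-u$ are bounded, uniformly over these intervals.

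The function $\psi=dD(u,v_{3})$ is continuous, and $\dot D=\psi+O(1)$. The Hessian of the distance is positive semi-definite, and $\Hess D\bigl((e,0),(e,0)\bigr)\le|e|^{2}\coth D$. Completing the square, we get
$$\dot\psi=\Hess D\bigl((u+e,v_{3}),(u,v_{3})\bigr)+dD(\nabla u,\nabla v_{3})\ge-\tfrac14|e|^{2}\coth D-C\ge-C.$$
So on $[t_{0},t_{1}]$ the function $D$ differs from a convex function by $O(t_{1}-t_{0})$, and
$$\max D\le\max\{D(t_{0}),D(t_{1})\}+C(t_{1}-t_{0}).$$
As $t_{0}\to T$ this gives $2a\le a$, which is absurd. Hence $R\to0$, and $K=U+h\to\infty$.

We next derive a Lagrange--Jacobi inequality. Let $\bar m=m_{1}+m_{2}+m_{3}$, and put
$$Y=\sum_{i}m_{i}q_{i},\qquad J=\sum_{i<j}m_{i}m_{j}(c_{ij}-1)=-\tfrac12\bigl(\la Y,Y\ra+\bar m^{2}\bigr).$$
By Proposition \ref{prop: center}, $Y$ and $J$ are of class $C^{1}$ through binary collisions. Outside these, \eqref{eq: motion} gives
$$\ddot Y=\sum_{i}m_{i}|v_{i}|^{2}q_{i}-\sum_{i<j}m_{i}m_{j}\frac{q_{i}+q_{j}}{(1+c_{ij})\,r_{ij}}.$$
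Since $-\la Y,q_{i}\ra=\bar m+O(R^{2})$, we have near $T$
$$-\la Y,\ddot Y\ra=\bar m(2K-U)+O(R^{2}K).$$
Also $\la q_{i},v_{j}\ra=\la q_{i}-q_{j},v_{j}\ra=O(RK^{1/2})$, and so
$$\la M,M\ra=\sum_{i,j}m_{i}m_{j}\bigl(\la q_{i},q_{j}\ra\la v_{i},v_{j}\ra-\la q_{i},v_{j}\ra\la v_{i},q_{j}\ra\bigr)=-\la\dot Y,\dot Y\ra+O(R^{2}K).$$
Adding these relations, we obtain on some interval $[t_{2},T)$
$$\ddot J=\bar m(K+h)+\la M,M\ra+O(R^{2}K)\ge\bar mK/2.$$

Thus $J$ is convex there. As it is positive and tends to $0$, we have $\dot J(t_{2})\le\dot J\le0$. It follows that
$$\int_{t_{2}}^{T}K\,dt<\infty,\qquad R^{2}\le CJ\le C(T-t).$$
The three paths have finite length, and converge to a common point $q_{*}$. Since $K$ is integrable, $(T-t)K\to0$ along some sequence of instants tending to $T$. Along it,
$$M\wedge q_{1}=\sum_{i}m_{i}\,q_{i}\wedge v_{i}\wedge(q_{1}-q_{i})=O(RK^{1/2})\to0.$$
Hence $M\wedge q_{*}=0$.
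\end{proof}

\section{Sundman Series and Triple Collisions}\label{Sec: series}

Sundman obtained his series from a lower bound, uniform in time, on the perimeter of the triangle. We do not need such a bound. Following an idea of Poincar\'e \cite{Poincare}, used by Wang \cite{Wang} for the Euclidean $n$-body problem, we slow down the motion where the regularized variables are large. The factor must be chosen analytic through binary collisions. For any $n\ge3$ we put
$$S=\sum_{i<j}\frac{1}{r_{ij}},\qquad L_{ij}=m_{i}\omega_{i}+m_{j}\omega_{j},\qquad G_{ij}=\kappa\la L_{ij},L_{ij}\ra+\sum_{k\ne i,j}|v_{k}|^{2}+S-\frac{1}{r_{ij}},$$
and we define a new time $s$, vanishing at $t=0$, by
\begin{equation}\label{eq: time}
\frac{dt}{ds}=\frac{e^{-W}}{1+S},\qquad W=1+\sum_{i<j}\left(r_{ij}^{2}+\Bigl(\frac{G_{ij}}{r_{ij}S}\Bigr)^{2}\right).
\end{equation}

At a collision of the bodies $1,2$, the function $r_{12}S$ is analytic and equal to $1$, and $G_{12}$ is analytic. For the other pairs, $r_{12}G_{ij}$ is analytic by Proposition \ref{prop: reg}. So $W$ is analytic, and $ds/d\tau=\ell(1+S)e^{W}$ is analytic and positive. Since also $dt/ds\le1$, the map $t\mapsto s$ is a homeomorphism of $\R$ along every complete regularized solution.

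\begin{prop}\label{prop: strip} There is $\delta>0$, depending only on $d$, the masses and $h$, such that along every complete regularized solution the functions $t(s),q_{1}(s),\dots,q_{n}(s)$ extend holomorphically to the strip $|\operatorname{Im}s|<\delta$.
\end{prop}

\begin{proof} The constants in this proof do not depend on $M$. Fix $s_{0}\in\R$, and let $W_{0}=W(s_{0})\ge1$. Call a number \emph{moderate} if its modulus is at most $CW_{0}^{C}$. Call a function of the coordinates moderate if it is holomorphic, with a moderate bound, on a polydisc centered at the state at $s_{0}$ whose inverse radius is moderate. By Cauchy's estimates, sums, products and derivatives of moderate functions are moderate. So are the reciprocal and the square root of a moderate function whose value at the center is positive with moderate reciprocal.

We describe each body in the chart given by central projection to the tangent space at its position at $s_{0}$. By homogeneity, the expressions of the metric and of an orthonormal frame in these charts can be taken independent of $s_{0}$. The isometries relating two charts have matrix entries bounded by $\max(1,c_{ij})\le W_{0}$. We distinguish two cases, with a small constant $\varepsilon$.

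Suppose that $r\ge\varepsilon/W_{0}$ at $s_{0}$. Then the numbers $r_{ij}^{\pm1}$ are moderate, and so are the speeds, by \eqref{eq: speed}. In the chosen coordinates and their conjugate momenta, the functions $H$, $W$ and $(1+S)^{-1}$ are therefore moderate.

Suppose that $r=r_{12}<\varepsilon/W_{0}$ at $s_{0}$. Since $r_{12}S\le n^{2}$, we have $G_{12}\le CW_{0}$. On the sphere $\la L_{12},L_{12}\ra\ge0$, so $r/\rho\le C\varepsilon$, and for small $\varepsilon$ the inequality $U\ge-h$ forces $\theta_{12}$ to be small. In both geometries we may thus use \eqref{eq: Omega}, which gives $\kappa\la L_{12},L_{12}\ra=|\Pi|^{2}+\kappa|x\wedge p|^{2}$. By \eqref{eq: speed}, $\ell|p|^{2}\le C$. Hence
$$|\Pi|^{2}+\sum_{k\ge3}|v_{k}|^{2}+\rho^{-1}\le CW_{0}.$$
The equation $\Gamma=0$ now gives $|\eta|=2\mu m_{1}m_{2}+O(\varepsilon^{1/2})$. We fix $\varepsilon$ so small that $|\eta|\ge\mu m_{1}m_{2}$. Then $\xi$ is bounded, and all the variables of Proposition \ref{prop: reg} have moderate values. By \eqref{eq: H}, \eqref{eq: LC} and the discussion after \eqref{eq: time}, the functions $\Gamma$, $W$ and $(\ell(1+S))^{-1}$ are built from moderate functions by a fixed number of the operations listed above. Indeed, the only denominators and radicands are powers of $|\eta|^{2}$, $1+\kappa\ell^{2}$, $r_{12}S$, $\ell(1+S)$, and of $r_{ij}^{2}\ge\rho^{2}$ for the other pairs. So these three functions are moderate.

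In the time $s$, the motion is governed by the Hamiltonian vector field of $H$ multiplied by $e^{-W}/(1+S)$ in the first case, and by that of $\Gamma$ multiplied by $e^{-W}/(\ell(1+S))$ in the second. Together with the equation for $t$, this is $e^{-W}$ times a moderate vector field. After shrinking the polydisc by a moderate factor, we have $|W-W_{0}|\le1$ on it. By Cauchy's existence theorem, the solution is holomorphic for
$$|s-s_{0}|<e^{W_{0}}/(CW_{0}^{C}).$$
The right hand side has a positive lower bound $\delta$ for $W_{0}\ge1$. These local extensions agree on the real axis, and so define an extension to the strip.
\end{proof}

We can now answer Kozlov's question.

\begin{theo}\label{thm: main} Consider three bodies with arbitrary positive masses on $S^{d}$ or in $H^{d}$. For a value $M$ of the momentum, the following are equivalent.
\begin{enumerate}
\item[(i)] $M$ is not a one-particle momentum.
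\item[(ii)] Every solution with momentum $M$ extends to a complete regularized solution.
\item[(iii)] No solution with momentum $M$ ends in a triple collision.
\end{enumerate}
When they hold, the time and the positions along each such solution are sums of power series in
$$z=\tanh\frac{\pi s}{4\delta}$$
which converge for $|z|<1$, and $t$ runs through $\R$ as $z$ runs through $(-1,1)$. The same expansions hold for $n$ bodies on $S^{d}$ when $M$ has rank at least $2n-2$.
\end{theo}

\begin{proof} On the sphere, (i) says that $M$ has rank at least $4$. So (i) implies (ii) by Theorems \ref{thm: sphere} and \ref{thm: hyp}. Clearly (ii) implies (iii). The statements on series follow from completeness and Proposition \ref{prop: strip}, because $s\mapsto z$ maps the strip conformally onto the unit disc.

It remains to find a triple collision with a given momentum $M=q\wedge p$. Take a unit speed geodesic $\gamma$ through $q$, tangent to $p$ if $p\neq0$. The bivector $\gamma\wedge\gamma'$ is constant, and $M$ is a multiple of it. For $q_{i}=\gamma(\alpha_{i})$ with $\alpha_{1}<\alpha_{2}<\alpha_{3}\le\alpha_{1}+1$, the equations \eqref{eq: motion} become
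$$\ddot\alpha_{i}=\sum_{j\ne i}m_{j}\operatorname{sign}(j-i)\,r_{ij}^{-2},$$
and the momentum is $(\sum m_{i}\dot\alpha_{i})\,\gamma\wedge\gamma'$. We may add a common linear function of $t$ to all the $\alpha_{i}$. It is therefore enough to find one triple collision on $\gamma$.

We release the bodies from rest at $(\alpha_{1},\alpha_{2},\alpha_{3})=(0,a,1)$, with $0<a<1$. The second derivative of $\alpha_{3}-\alpha_{1}$ is bounded above by a negative constant, so a first singularity occurs in finite time. Until then $\alpha_{1}$ increases, $\alpha_{3}$ decreases and $\sum m_{i}\alpha_{i}$ is constant. Hence the three positions converge, and the singularity is a collision. Let $I_{12}$ and $I_{23}$ be the sets of $a$ for which it involves only the pair $1,2$, respectively only the pair $2,3$. These sets are disjoint.

Put $g=\alpha_{2}-\alpha_{1}$ and $\beta=\alpha_{3}-\mu_{1}\alpha_{1}-\mu_{2}\alpha_{2}$. Given $N>0$, let $\varepsilon$ be small in terms of $N$ and the masses. As long as $g<\varepsilon$ and $\beta>1/(2N)$, we have $\ddot g\le-1$, and $|\ddot\beta|$ is bounded independently of $\varepsilon$. Suppose that at some instant
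$$g<\varepsilon,\qquad \dot g\le0,\qquad \beta>1/N,\qquad |\dot\beta|<N.$$
Then $g$ reaches $0$ within the time $\sqrt{2\varepsilon}$, while $\beta$ stays above $1/(2N)$. Thus $a\in I_{12}$. For small $a$ these conditions hold at $t=0$ with $N=2$, so $I_{12}$ is non-empty. For any $a\in I_{12}$ they hold with strict inequalities, for a suitable $N$, at some instant shortly before the collision. So $I_{12}$ is open. Likewise $I_{23}$ is open and non-empty. Since $(0,1)$ is connected, some $a$ belongs to neither set, and it leads to a triple collision.
\end{proof}

\section{Some closing remarks}\label{Sec: remarks}

The condition (i) is easy to check. On $S^{d}$ it reads $M\wedge M\ne0$, and on $S^{3}$ this is
$$M_{01}M_{23}-M_{02}M_{13}+M_{03}M_{12}\ne0.$$
It never holds on $S^{2}$, where every momentum admits a triple collision. In $H^{d}$ it fails only if $M=0$, or if $M\wedge M=0$ and $\la M,M\ra<0$. In particular it holds for a non-empty open set of momenta in the hyperbolic plane.

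In Euclidean space, a single particle with zero linear momentum has zero angular momentum. In the center of mass frame, (i) is therefore exactly Sundman's hypothesis. In curved space there is in general no Galilean transformation to such a frame, which is why the whole bivector $M$ enters.

Finally, we have not proved that $\rho$ is bounded below uniformly in time, as it is in Sundman's setting. It would be interesting to know whether there are three-body motions on $S^{3}$ with $M\wedge M\ne0$ and $\liminf_{t\to\infty}\rho=0$.

\end{document}
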